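# Quasi-isometric rigidity of mapping class groups by differentiation and degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that mapping class groups are quasi-isometrically rigid, for every surface with $3g-3+m\ge2$. Earlier proofs first describe arbitrary top-dimensional flats or quasiflats. We avoid that step. Rademacher's theorem and Brouwer degree show that a small piece of each Dehn twist flat is mapped into a Dehn twist flat, and a parity argument extends this to the whole flat.

## 1. Introduction

Let $S$ be an oriented surface of genus $g$ with $m$ punctures, and assume $n:=3g-3+m\ge 2$. Let $\mathrm{Mod}(S)$ be its mapping class group, $\mathcal C(S)$ its curve graph, and $X$ its marking graph, which is quasi-isometric to $\mathrm{Mod}(S)$.

**Theorem 1.** *If a finitely generated group $\Gamma$ is quasi-isometric to $\mathrm{Mod}(S)$, then a finite-index subgroup of $\Gamma$ has a homomorphism to $\mathrm{Mod}(S)$ with finite kernel and finite-index image.*

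**Theorem 2.** *Every $K$-quasi-isometry $f$ of $X$ induces an automorphism $f_*$ of $\mathcal C(S)$. Suppose $f_*$ is induced by a possibly orientation-reversing mapping class $h$, which is automatic unless $S$ is a twice-punctured torus. Then $d(fx,hx)\le R(K,S)$ for all $x\in X$.*

**Previous proofs.** Theorem 1 is the main theorem of Hamenstädt [Ha]. The once-punctured case is due to Mosher and Whyte [Mo]. Theorem 2 is due to Behrstock, Kleiner, Minsky and Mosher [BKMM]. I know of four proofs of Theorem 1.

- Hamenstädt uses train track geometry, a bicombing, and local homology in the asymptotic cone.
- [BKMM] uses a consistency theorem, hulls, jets, local homology and the dimension theorem of [BM] to show that top-dimensional manifolds in the cone lie locally in finitely many cubes.
- Bowditch [Bo] uses coarse medians and proves that top-dimensional flats in median metric spaces are cubulated. He also treats quasi-isometric embeddings.
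- Behrstock, Hagen and Sisto [BHS] give a short deduction from their quasiflats theorem. That theorem rests on their cubulation of hulls, Bowditch's theorem, and Huang's quasiflats theorem [Hu].

**What is new.** The contribution is a direct proof of the following key statement, known from [BKMM, Bo]. Its terms are defined in §4.

**Theorem 3.** *A bilipschitz embedding between asymptotic cones of $X$ maps each twist flat into a twist flat, by a product map.*

The proof uses no structure theorem for general flats and no rank or dimension theorem. It also needs no hulls, medians, cube complexes or homology of the cone. The inputs about surfaces, all listed in §2, are the basic facts on subsurface projections and the Ivanov–Korkmaz–Luo theorem. The other inputs are Rademacher's theorem, Dilworth's theorem, Brouwer degree and invariance of domain.

**Borrowed ideas.** The route from flats in the cone to the curve graph, and the use of branching, come from [KL, Ha, BKMM, Bo]. Eskin, Masur and Rafi [EMR] used coarse differentiation to locate pieces of standard flats. Lemma 4.1 uses the time order of [MM2, BKMM] and is related to the chains of curtains surveyed in [Za]. Lemma 4.2 is a version of the locally constant projections of [BM]. Arguments that generic lines cannot turn appear in [BBP], where they rely on Bowditch's structure theorem. All the lemmas below are proved here.

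## 2. Background

Curves are essential simple closed curves up to isotopy. A *domain* is an isotopy class of connected essential subsurfaces other than pairs of pants. We allow $S$ and annuli, and identify a curve with its annulus. Distinct domains are disjoint, nested or transverse. A boundary curve of $W$ counts as disjoint from $W$, and no domain is disjoint from itself. We use the following elementary facts.

**(S)** There are at most $n$ pairwise disjoint domains. If a multicurve $\Delta$ has $n-1$ curves, exactly one component $V_\Delta$ of its complement is not a pair of pants. The domains disjoint from $\Delta$ are $V_\Delta$ and its non-peripheral curves. Any two of these curves cross and fill $V_\Delta$, so a domain disjoint from both is disjoint from $V_\Delta$. Since $n\ge2$, some $\beta\in\Delta$ is a boundary curve of $V_\Delta$. A domain disjoint from $V_\Delta$ equals $\beta$ or is disjoint from $\beta$.

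The marking graph $X$ of [MM2] is connected and locally finite. The extended mapping class group acts on it properly and cocompactly. We identify $X$ with its vertex set. Each marking has a pants decomposition as its *base*, and any one base curve can be replaced by a curve crossing it by moving to an adjacent marking. This move is a *flip*. Let $Q(\Delta)$ be the set of markings whose base contains $\Delta$.

Each domain $W$ has a curve graph $\mathcal C(W)$ and a projection $\pi_W:X\to\mathcal C(W)$. We make all projections single-valued by choice, and write $d_W$ for the distance between projections to $\mathcal C(W)$. The symbols $\lesssim$ and $\asymp$ allow multiplicative and additive constants depending only on $S$ and on a threshold fixed in §3. There is $C=C(S)\geq1$ for which the following hold.

**(M1) Hyperbolicity** [MM1; MM2, §2]. Geodesic triangles in $\mathcal C(W)$ are $C$-slim, and $\pi_W$ is $C$-Lipschitz. For a curve $\alpha$ there is a twisting coordinate $\tau_\alpha:\mathcal C(\alpha)\to\mathbb R$ changing distances by at most $C$. We also write $\tau_\alpha$ for $\tau_\alpha\pi_\alpha$, and put $\tau_\Delta=(\tau_\alpha)_{\alpha\in\Delta}$. If $\alpha$ crosses $\Delta$, then $\tau_\alpha$ varies by at most $C$ on $Q(\Delta)$.

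**(M2) Behrstock's inequality** [Be, Theorem 4.3]. If $V,W$ are transverse and $x\in X$, then $d_V(x,\partial W)\le C$ or $d_W(x,\partial V)\le C$.

**(M3) Bounded geodesic image** [MM2, Theorem 3.1]. If $V$ is properly nested in $W$ and $d_V(x,y)>C$, every geodesic from $\pi_Wx$ to $\pi_Wy$ passes within $C$ of the projection of $\partial V$.

**(M4) Distance formula** [MM2, Theorem 6.12]. For each sufficiently large $\theta$,
$$d(x,y)\asymp\sum_W[d_W(x,y)]_\theta,$$
where $[t]_\theta$ is $t$ if $t\ge\theta$ and $0$ otherwise.

**(M5) Product regions** [MM2, §2; BM, §1, Lemma 2.1 and the proof of Lemma 2.2]. These facts follow from the definitions and (M4).

- For a pants decomposition $P$, the map $\tau_P:Q(P)\to\mathbb R^n$ is a $C$-quasi-isometry. Up to error $C$, the power $T_\alpha^j$ of the Dehn twist about $\alpha\in P$ acts as translation by $\pm j$ in the $\alpha$-coordinate.
- Suppose $|\Delta|=n-1$. The projection $\rho$ from $X$ to the marking graph $X(V_\Delta)$, a quasi-tree, is $C$-Lipschitz. The map $(\tau_\Delta,\rho):Q(\Delta)\to\mathbb R^{n-1}\times X(V_\Delta)$ is a $C$-quasi-isometry. For a curve $\alpha$ in $V_\Delta$, the function $\tau_\alpha$ factors through $\rho$ up to error $C$, and $Q(\Delta\cup\alpha)$ corresponds to $\mathbb R^{n-1}\times\{\text{markings with base }\alpha\}$.
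- For each multicurve $\Delta$ and $x\in X$, there is $x'\in Q(\Delta)$ with $d_W(x,x')\le C$ whenever $W$ belongs to $\Delta$ or is disjoint from it.

**(I) Automorphisms of the curve graph** [Iv, Ko, Lu]. The map from the extended mapping class group to $\mathrm{Aut}\,\mathcal C(S)$ has finite kernel. It is onto, except for the twice-punctured torus, where its image has index $5$.

We take Brouwer degrees modulo $2$.

## 3. Two lemmas on separation

Say that $W$ *separates* $A\subset X$ from $B\subset X$ if every geodesic with endpoints in $\pi_W(A)$ is more than $10C$ away from every geodesic with endpoints in $\pi_W(B)$.

Given $a,b\in X$, consider the Gromov product
$$p_W(z)=\tfrac12\big(d_W(a,z)+d_W(a,b)-d_W(b,z)\big).$$
As a function on $\mathcal C(W)$ it is $1$-Lipschitz. Along a geodesic it stays between its endpoint values up to a uniform error, by tree approximation. The function $\tau_\alpha$ behaves in the same way. So we can fix $\mu=\mu(S)\ge10C$ such that:

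**(3.1)** If $p_W\le s$ on $A$ and $p_W\ge s+\mu$ on $B$, then $W$ separates $A$ from $B$. For a curve $W$, the same holds with $\tau_W$ in place of $p_W$.

Fix $\theta\ge3\mu$ large enough for (M4).

**Lemma 3.1.** *Arrange four markings in a $2\times2$ array. If $V$ separates the two rows and $W$ separates the two columns, then $V$ and $W$ are disjoint.*

*Proof.* Suppose they are transverse. Both points of some row are more than $C$ from $\partial W$ in $\mathcal C(V)$. Both points of some column are more than $C$ from $\partial V$ in $\mathcal C(W)$. The common point of this row and column violates (M2).

Suppose one is properly nested in the other, say $V$ in $W$. By (M3), both column geodesics in $\mathcal C(W)$ pass within $C$ of $\partial V$. So $W$ does not separate the columns.

Suppose $V=W$. We get a quadrilateral in which both pairs of opposite sides are more than $10C$ apart. By slimness, one side is covered by the closed $2C$-neighbourhoods of the two adjacent sides. It is connected, so those two sides come within $4C$ of each other, a contradiction. ∎

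**Lemma 3.2.** *Let $x,x'\in X$, and let $\mathcal U$ be a set of at most $2n$ domains. Suppose each $U\in\mathcal U$ separates $\{x,x'\}$ from a pair $\{y_U,y'_U\}$ with $d(x,y_U),d(x',y'_U)\le r$. Then*
$$d(x,x')\lesssim r+\sum_{W\text{ disjoint from all }U\in\mathcal U}[d_W(x,x')]_{3\theta}.$$

*Proof.* If $W$ is not disjoint from $U\in\mathcal U$, then by Lemma 3.1 it does not separate $\{x,y_U\}$ from $\{x',y'_U\}$. So $d_W(x,x')\le d_W(x,y_U)+d_W(x',y'_U)+10C$, and hence
$$[d_W(x,x')]_{3\theta}\le3[d_W(x,y_U)]_\theta+3[d_W(x',y'_U)]_\theta.$$
Sum over these $W$ and $U$, and apply (M4). ∎

## 4. The asymptotic cone

Fix a nonprincipal ultrafilter, basepoints $o_k\in X$ and scales $\lambda_k\to\infty$. Let $M$ be the ultralimit of $(X,o_k,d/\lambda_k)$.

In §§4–5, a curve, multicurve or domain is a sequence of such objects modulo the ultrafilter. Relations between them are required to hold for almost every $k$. A domain *separates* two finite subsets of $M$ if it does so for almost every $k$, for every choice of representatives. Thus (S) and Lemma 3.1 still hold.

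Each curve $\alpha$ gives a Lipschitz function
$$\tau_\alpha(x)=\lim\big(\tau_{\alpha_k}(x_k)-\tau_{\alpha_k}(o_k)\big)/\lambda_k$$
on $M$. By (3.1), $\alpha$ separates $A$ from $B$ whenever $\max_A\tau_\alpha<\min_B\tau_\alpha$.

### Rulers

We need enough Lipschitz functions with a similar property to detect all distances.

**Lemma 4.1.** *There is $c=c(S)>0$ with the following property. For all $a,b\in M$ there is a $2C$-Lipschitz function $u:M\to\mathbb R$, called a ruler, with $u(b)-u(a)\ge c\,d(a,b)$. Each nonempty open interval $I\subset u(M)$ has a nonempty set of domains, called its labels, such that:*

1. *a label of a subinterval of $I$ is a label of $I$;*
2. *a label of $I$ separates any finite set where $u\le\inf I$ from any finite set where $u\ge\sup I$;*
3. *if the only label of $I$ is a curve $\beta$, then $u=\pm\tau_\beta+\mathrm{const}$ on $u^{-1}(I)$.*

*Proof.* First take $a,b\in X$. For each of the finitely many $W$ with $d_W(a,b)\ge\theta$, put
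$$m_W=d_W(a,b)-2\mu,\qquad h_W=\min\{m_W,\max\{0,p_W-\mu\}\}.$$
Then $h_W$ is $C$-Lipschitz, $h_W(a)=0$, and $h_W(b)=m_W\ge d_W(a,b)/3\ge\mu$.

Write $V<W$ if $h_W(z)>0$ implies $h_V(z)=m_V$ for all $z\in X$. This relation is transitive. It is irreflexive because $h_W$ takes an intermediate value on any path from $a$ to $b$.

Transverse domains $V,W$ are comparable. Indeed, by (M2) we may assume $d_W(a,\partial V)\le C$. If $h_W(z)>0$, then $d_W(z,\partial V)>C$, so $d_V(z,\partial W)\le C$. This applies to $b$ as well. Hence $d_V(z,b)\le2C$, and $h_V(z)=m_V$.

The boundary curves of the domains in an antichain therefore lie in a single pants decomposition. So antichains have size bounded in terms of $S$. By Dilworth's theorem and (M4), some chain $W_1<\dots<W_l$ satisfies $\sum m_{W_i}\gtrsim d(a,b)$. Put $u=\sum h_{W_i}$.

Divide $[0,u(b)]$ into consecutive intervals $J_{W_i}$ of lengths $m_{W_i}$. By the definition of the order,
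$$h_{W_i}(z)=\text{length of }J_{W_i}\cap[0,u(z)].$$
For adjacent markings $z,z'$, the interval between $u(z)$ and $u(z')$ thus overlaps each $J_{W_i}$ in length at most $C$. It contains none of them, so it has length at most $2C$. Hence $u$ is $2C$-Lipschitz.

Say that $W_i$ labels $[s,t]\subset[0,u(b)]$ if $J_{W_i}\cap[s,t]$ has length at least $\mu$. In that case $W_i$ separates $\{u\le s\}$ from $\{u\ge t\}$, by (3.1). Every interval of length at least $2\mu$ has a label.

For $a,b\in M$, apply this construction to representatives $a_k,b_k$, and put $u=\lim u_k/\lambda_k$. Call $W$ a label of $I$ if, for some $[s,t]\subset I$, the domain $W_k$ labels $[\lambda_ks,\lambda_kt]$ for almost every $k$. Everything except (3) follows at once.

In case (3), for each $[s,t]\subset I$ and almost every $k$, the interval $J_{\beta_k}$ covers $[\lambda_ks+\mu,\lambda_kt-\mu]$. Where $u_k$ lies in the interior of $J_{\beta_k}$, it differs from $p_{\beta_k}$ by a constant. There $p_{\beta_k}$ is more than $\mu$ from both its extreme values, so by (M1) it equals $\pm\tau_{\beta_k}+\mathrm{const}$ up to bounded error. Passing to the limit gives (3). ∎

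### Twist flats and retractions

From now until §6, $Q(\Delta)$ denotes the ultralimit of the sets $Q(\Delta_k)$. It is a closed, possibly empty, subset of $M$. A *twist flat* is a nonempty $Q(P)$ with $P$ a pants decomposition. By (M5), $\tau_P$ is a bilipschitz identification of it with $\mathbb R^n$. By (M1):

**(4.1)** If $\beta\notin P$, then $\tau_\beta$ is constant on $Q(P)$.

If $|\Delta|=n-1$, then $\rho$ induces a Lipschitz map from $M$ to an $\mathbb R$-tree $\mathcal T$. When $Q(\Delta)$ is nonempty, $(\tau_\Delta,\rho)$ identifies it with $\mathbb R^{n-1}\times\mathcal T$. A twist flat $Q(\Delta\cup\alpha)$ becomes $\mathbb R^{n-1}\times\ell_\alpha$, where $\ell_\alpha\subset\mathcal T$ is a line parametrized by $\tau_\alpha$. A *sheet* is a subset $\mathbb R^{n-1}\times Y\subset Q(\Delta)$ with $Y$ a line or closed segment. We regard a sheet as a subset of $\mathbb R^n$.

A *hyperplane* always means a level set of one coordinate. A *box* is a product of nonempty open intervals, possibly unbounded. A *product map* has the form $(x_i)\mapsto(h_i(x_i))$ after a permutation of coordinates.

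**Lemma 4.2.** *Suppose $|\Delta|$ is $n$ or $n-1$, and $x\in M\setminus Q(\Delta)$. Then some $\tau_\beta$ with $\beta\in\Delta$ is constant near $x$.*

*Proof.* Suppose none is. Choose $x'_k\in Q(\Delta_k)$ for $x_k$ as in the last item of (M5), and fix $\varepsilon>0$. For each $\beta\in\Delta$ there is $y$ with $d(x,y)<\varepsilon$ and $\tau_\beta(y)\ne\tau_\beta(x)$, say $\tau_\beta(y)>\tau_\beta(x)$. Twisting $x'_k$ a bounded number of times gives $y'_k$ at bounded distance from $x_k'$ with $\tau_{\beta_k}(y'_k)\ge\tau_{\beta_k}(x'_k)+2C+\mu$.

By (3.1), $\beta_k$ separates $\{x_k,x'_k\}$ from $\{y_k,y'_k\}$. Lemma 3.2, with $\mathcal U=\Delta_k$, gives $d(x_k,x'_k)\lesssim\varepsilon\lambda_k$ for almost every $k$. As $\varepsilon$ is arbitrary, $(x'_k)$ represents $x$. So $x\in Q(\Delta)$. ∎

Let $F=\mathbb R^{n-1}\times Y\subset Q(\Delta)$, where $Y\subset\mathcal T$ is a closed subtree. Composing $(\tau_\Delta,\rho)$ with nearest-point projection to $Y$ gives a retraction $r_F:M\to F$. Near each point outside $F$, one of its $n$ coordinates is constant. Outside $Q(\Delta)$ this is Lemma 4.2. On $Q(\Delta)\setminus F$ it holds because projection to $Y$ is locally constant off $Y$. Consequently:

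**(4.2)** For compact $A\subset M$, the set $r_F(A\setminus F)$ lies in countably many hyperplanes. If $A\cap F=\emptyset$, finitely many suffice.

### Fins

Let $x$ be a point of a twist flat $E=Q(\Delta\cup\alpha)$. Flipping $\alpha_k$ in markings of $Q(\Delta_k\cup\alpha_k)$ representing $x$ gives a twist flat $\hat E=Q(\Delta\cup\hat\alpha)$ through $x$. We call it a *flip of $E$ in $\alpha$ at $x$*. By (4.1), $\ell_\alpha\cap\ell_{\hat\alpha}$ is a single point $w$. So $E\cap\hat E$ is the hyperplane $L=\mathbb R^{n-1}\times\{w\}$. Thus $E$ branches along every hyperplane.

Suppose $L$ cuts a closed cube $D=A\times J\subset E$ into two parts $D^-,D^+$. A *fin* along $L$ is a set $H=A\times J'$, where $J'\subset\ell_{\hat\alpha}$ is a segment starting at $w$. Then $D'=D^-\cup H$ is a closed $n$-cell, and $\partial D'$ misses $\operatorname{int}D$.

**Lemma 4.3.** *Let $v:D\cup H\to\mathbb R^n$ be continuous. Suppose each of $y^\pm$ has exactly one preimage, lying in $\operatorname{int}D^\pm$, and $\deg(v,D,y^-)=1$. Then every path from $y^-$ to $y^+$ meets $v(\partial D')$.*

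*Proof.* By excision, $\deg(v,D',y^-)=\deg(v,D^-,y^-)=1$. But $y^+\notin v(D')$, so $\deg(v,D',y^+)=0$. ∎

## 5. Proof of Theorem 3

Let $f:M\to M'$ be a bilipschitz embedding between cones of $X$. Call a box in a twist flat *good* if $f$ maps it into a twist flat. We show that $f$ is a product map on good boxes, that good boxes are dense, and that they can be enlarged.

### Step 1. Branching forces a product map

**Lemma 5.1.** *If $f$ maps a box $B$ of a twist flat into a sheet $F$, then $f|_B$ is a product map.*

*Proof.* By invariance of domain, $f|_B$ is a homeomorphism onto an open subset of $\mathbb R^n$. Let $D\subset B$ be a closed cube centred at $p$, and put $z=f(p)$ and $v=r_Ff$. Attach a fin along a hyperplane $L$ through $p$, and form $D'$.

Choose a compact neighbourhood of $z$ in $F$ that misses $f(\partial D')$. The part of $f(\partial D')$ that retracts into it is compact and disjoint from $F$. By (4.2), there is an open cube $N\subset f(\operatorname{int}D)$ centred at $z$ such that $N\cap v(\partial D')$ lies in the hyperplanes through $z$.

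We claim that none of the $2^n$ open orthants of $N$ meets $f(L\cap D)$. Otherwise that orthant meets both open sets $f(\operatorname{int}D^\pm)$. By (4.2), it contains points $y^\pm\in f(\operatorname{int}D^\pm)$ with unique $v$-preimages in $D\cup H$. The segment joining them misses $v(\partial D')$, contrary to Lemma 4.3.

Take $N$ small enough for all $n$ hyperplanes through $p$. Each open orthant of $N$ then lies in the image of one of the $2^n$ open orthants of $D$. Each such image is open and accumulates at $z$, so it contains at least one orthant of $N$. By counting, it contains exactly one. Taking closures, $f$ maps the germs of the closed orthants at $p$ bijectively onto those at $z$.

The half-axes are the minimal intersections of closed orthants other than the centre. Two half-axes are opposite exactly when no closed orthant contains both. So near $p$, the map $f$ sends the $n$ coordinate lines through $p$ into the $n$ coordinate lines through $z$, according to some permutation.

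This holds at every $p$, so coordinate segments in $B$ map to coordinate segments. By continuity the permutation is locally constant, hence constant. So $f|_B$ is a product map. ∎

### Step 2. Good boxes are dense

**Lemma 5.2.** *Every nonempty open subset of a twist flat $E$ contains a good box.*

*Proof.* For each pair of rational points of $E=\mathbb R^n$, choose a ruler for their images. Let $v_1,v_2,\dots$ be the compositions of these rulers with $f$. They are uniformly Lipschitz, and for some $c'>0$,
$$\sup_j|v_j(p)-v_j(q)|\ge c'|p-q|\qquad(p,q\in E).$$
For a nonzero vector $e$, the function $\sup_j|\partial_ev_j|$ therefore has average at least $c'|e|$ on every segment parallel to $e$. So it is at least $c'|e|$ almost everywhere.

By Rademacher's theorem, the given open set contains a point $p$ where all $v_j$ are differentiable and this bound holds for all rational $e$. By the uniform Lipschitz bound, it holds for all $e$. So some $n$ of the differentials at $p$ are independent. Let $u=(u_1,\dots,u_n)$ be the corresponding rulers, and put $v=uf$. There are a small closed cube $D$ about $p$ and a box $O=\prod O_i$, disjoint from $v(\partial D)$, on which $\deg(v,D,\cdot)=1$. In particular, $\overline O\subset v(D)$.

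Call an interval *twisting* if it has only one label and that label is a curve. After shrinking $O$, each $O_i$ either is twisting or has no twisting subinterval.

Apply Lemma 3.1 to $u$-preimages of corners of $O$. It shows that for $i\ne j$, every label of $O_i$ is disjoint from every label of $O_j$. Fix $i$ and choose a curve in one label of each other $O_j$. This gives a multicurve $\Delta_i$ with $n-1$ curves, and by (S) every label of $O_i$ is $V_{\Delta_i}$ or a curve in it.

If $O_i$ is twisting, let $U_i$ be its label. Otherwise put $U_i=V_{\Delta_i}$. In either case, every subinterval of $O_i$ has one or two labels that fill $U_i$. It follows that $U_1,\dots,U_n$ are pairwise disjoint.

*Claim: every $O_i$ is twisting.* Suppose $O_1$ is not, and let $\beta\in\Delta_1$ be a boundary curve of $U_1$. There are no $n+1$ pairwise disjoint domains. So by (S), $\beta$ is one of the $U_i$, say $U_n$, and it is the only domain disjoint from $U_1,\dots,U_{n-1}$.

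Let $Z$ be the union of $D$ and one fin along each rational hyperplane cutting $D$. Since $f(Z)$ is second countable, each $u_i|_{f(Z)}$ has only countably many local maximum values. For $i<n$, choose $s_i\in O_i$ that is not such a value. Put
$$\Lambda=\{(s_1,\dots,s_{n-1})\}\times O_n.$$

We show that each point of $\Lambda$ has only one $v$-preimage in $Z$. Let $x,x'\in f(Z)$ satisfy $u(x)=u(x')\in\Lambda$. By Lemma 4.1(3), $\tau_\beta(x)=\tau_\beta(x')$. Given $\varepsilon>0$ and $i<n$, there are points $y,y'$ within $\varepsilon$ of $x,x'$ respectively at which $u_i>s_i$. A sufficiently short interval $(s_i,s_i+\eta)$ has one or two labels that fill $U_i$, and each separates $\{x,x'\}$ from $\{y,y'\}$.

Apply Lemma 3.2 to all these labels, for $i<n$. Only $\beta$ is disjoint from all of them, so
$$d(x_k,x'_k)\lesssim\varepsilon\lambda_k+d_{\beta_k}(x_k,x'_k).$$
Divide by $\lambda_k$, take the limit, and let $\varepsilon\to0$. This gives $x=x'$.

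Every point of $\Lambda$ has a preimage in $\operatorname{int}D$, which is therefore its only preimage in $Z$. Take two points of $\Lambda$ and a rational hyperplane strictly between their preimages. The corresponding $\partial D'$ misses $\operatorname{int}D$, so $v(\partial D')$ misses $\Lambda$. This contradicts Lemma 4.3 and proves the claim.

Thus $P'=\{U_1,\dots,U_n\}$ is a pants decomposition. By Lemma 4.1(3), $\tau_{P'}(f(D))$ contains a box $O'$. By Lemma 4.2, $\tau_{P'}(f(D)\setminus Q(P'))$ lies in countably many hyperplanes. So the compact set $\tau_{P'}(f(D)\cap Q(P'))$ contains a dense subset of $O'$, and hence all of $O'$.

This means that $f(D)$ contains a nonempty open subset of the twist flat $Q(P')$. By invariance of domain its preimage is open in $E$, and so contains a good box. ∎

### Step 3. Continuation along lines

**Lemma 5.3.** *Let $B=A\times I$ be a good box in $E=Q(\Delta\cup\alpha)=\mathbb R^{n-1}\times\ell_\alpha$. Suppose $f(B)\subset Q(\Delta'\cup\beta)$, with the $\alpha$-direction going to the $\beta$-direction. Let $\mathbb R^{n-1}\times\hat\ell$ be either $E$ or a flip of $E$ in $\alpha$ at a point of $B$. Then on $A\times\hat\ell$, the value $\tau_{\Delta'}f(a,t)$ is independent of $t$.*

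*Proof.* Each point of $\hat\ell$ lies on a line $\ell$ that contains a subinterval of $I$ and is either $\ell_\alpha$ or the union of a half of $\ell_\alpha$ and a half of $\hat\ell$. In the second case call the common endpoint the *bend*. It suffices to prove the conclusion on $A\times\ell$. Parametrize $\ell$ by $\mathbb R$, with $0$ in the interior of that subinterval. Write $Q(\Delta')=\mathbb R^{n-1}\times\mathcal T'$, with coordinates $(\tau,\rho)$.

Consider the points of $f(\mathbb R^{n-1}\times\ell)$ outside $Q(\Delta')$. By Lemma 4.2, their $\tau$-values lie in countably many hyperplanes. For a dense set of $a\in A$, the point $y=\tau f(a,0)$ avoids these hyperplanes. By continuity it suffices to treat such an $a$.

Call $t$ *regular* if $f$ maps a box about $(a,t)$ into a sheet of $Q(\Delta')$ by a product map taking the last direction to the last direction. The regular times form an open set containing $0$, on which $\tau f(a,\cdot)$ is locally constant. We show that all $t>0$ are regular. Negative times are treated in the same way.

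Suppose $t_0>0$ is the first irregular time, and put $p=(a,t_0)$. Then $f(\{a\}\times[0,t_0])=\{y\}\times J$ for a segment $J\subset\mathcal T'$. Write $f(p)=(y,w)$, and let $D$ be a closed cube centred at $p$.

By the choice of $y$, every point of $f(D)$ with $\tau=y$ lies in $Q(\Delta')$. Since $f$ is injective, $(\tau,\rho)f(\partial D)$ misses $(y,w)$. Let $Y$ be the finite tree spanned by $J$ and a sufficiently fine finite net in $\rho f(D)$. Put $F=\mathbb R^{n-1}\times Y$ and $v=r_Ff$. Then $v(\partial D)$ still misses $(y,w)$.

Hence $v(\partial D)$ misses $N\times Y_0$, where $N$ is a small box about $y$ and $Y_0$ is the open $\varepsilon$-ball about $w$ in $Y$. For small $\varepsilon$, this ball is a star with open legs $e_0,\dots,e_l$, where $e_0\subset J$. Let $d_i$ be the degree of $v|_D$ over $N\times e_i$.

We have $d_0=1$. Indeed, for $t$ just below $t_0$, the map $f$ takes a neighbourhood of $(a,t)$ homeomorphically onto an open subset of $N\times e_0$. By (4.2), some point of that subset has no other $v$-preimage.

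We also have $\sum d_i=0$. To see this, compose $v$ with $(y',w')\mapsto(y',d(w,w'))$. The degree of the composite is constant on $N\times(-\varepsilon,\varepsilon)$. It equals $0$ on the negative half and $\sum d_i$ on the positive half.

So $d_i=1$ for some $i\neq0$. By (4.2), the compact set $f(D)$ contains a dense subset of the open $n$-cell $N\times(e_0\cup\{w\}\cup e_i)$, hence the whole cell. By invariance of domain, the preimage of this cell is a neighbourhood of $p$. So $f$ maps a box about $p$ into a sheet.

If $t_0$ is not the bend, Lemma 5.1 shows that $f$ is a product map near $p$. If $t_0$ is the bend, apply Lemma 5.1 to the two halves of the box. The two product maps agree on the common face, so they use the same permutation and combine to a product map. In both cases the last direction is preserved, since this is so just before $t_0$. Thus $t_0$ is regular, a contradiction. ∎

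### Step 4. The twisting curve cannot change

Let $B=I_1\times\dots\times I_n$ be a good box in $E=Q(\{\alpha_1,\dots,\alpha_n\})$. We claim that
$$B^*=\mathbb R\times I_2\times\dots\times I_n$$
is good. This proves Theorem 3: take a good box from Lemma 5.2, enlarge it in each direction in turn until it equals $E$, and apply Lemma 5.1.

Write $f(B)\subset Q(P')$, where $P'=\{\beta_1,\dots,\beta_n\}$ is numbered so that $\tau_{\beta_i}f=h_i(x_i)$ on $B$, with each $h_i$ injective. By Lemma 5.3, these formulas hold on $B^*$ for $i\ge2$. By (4.1), any good box $B_1\subset B^*$ therefore maps into $Q(\{\gamma,\beta_2,\dots,\beta_n\})$ for some curve $\gamma$. On $B_1$, the function $\tau_\gamma f$ is an injective function of $x_1$. Good boxes are dense and $Q(P')$ is closed, so it suffices to prove $\gamma=\beta_1$.

Suppose $\gamma\ne\beta_1$. By (S), $\beta_1$ and $\gamma$ fill a subsurface with one of $\beta_2,\dots,\beta_n$ in its boundary, say $\beta_2$. We will find a curve that crosses $\beta_2$ but is disjoint from both $\beta_1$ and $\gamma$, contradicting (S).

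Write $x(s)$ for the point $x$ with its first coordinate replaced by $s$. Choose $p\in B$ and $s\ne t$ with $p(s),p(t)\in B_1$. Then
$$\tau_\gamma f(p(s))\ne\tau_\gamma f(p(t)).\tag{5.1}$$
Let $\hat E$ be a flip of $E$ in $\alpha_2$ at $p$. It contains $p$, $p(s)$ and $p(t)$. By Lemma 5.3, $\tau_{\beta_i}f=h_i(x_i)$ near $p$ in $\hat E$ for all $i\ne2$.

By Lemma 5.2, there are good boxes $\hat B\subset\hat E\setminus E$ in arbitrarily small neighbourhoods of $p$. By (4.1), such a box maps into $Q(\{\beta_1,\delta,\beta_3,\dots,\beta_n\})$ for some curve $\delta$. On $\hat B$, the function $\tau_\delta f$ is an injective function of the second coordinate.

The set $f(B)$ is a neighbourhood of $f(p)$ in $Q(P')$, and it is disjoint from $f(\hat B)$. So $\delta\ne\beta_2$ when $\hat B$ is close enough to $p$. By (S), $\delta$ then crosses $\beta_2$. It is disjoint from $\beta_1$.

Choose $q,q'\in\hat B$ with different second coordinates, and consider the array
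$$\begin{pmatrix}f(q(s))&f(q(t))\\ f(q'(s))&f(q'(t))\end{pmatrix}.$$
By Lemma 5.3 for $\hat B$ in the first direction, $\tau_\delta$ is constant on each row, with different values on the two rows. So $\delta$ separates the rows. If $\hat B$ is close enough to $p$, then $\gamma$ separates the columns, by (5.1) and continuity. By Lemma 3.1, $\delta$ is disjoint from $\gamma$. This is the required contradiction. ∎

## 6. Proofs of Theorems 1 and 2

Curves and pants decompositions are now ordinary ones, and $Q(P)\subset X$.

**Lemma 6.1.** *For each $K$ there is $r_0$ with the following property. For every $K$-quasi-isometry $f$ of $X$ and pants decomposition $P$, the set $f(Q(P))$ lies in the $r_0$-neighbourhood of $Q(P')$ for some pants decomposition $P'$.*

*Proof.* For $x\in Q(P)$ and $r\geq1$, choose a pants decomposition $P'=P'(x,r)$ minimizing the integer
$$\max\{d(fz,Q(P')):z\in Q(P),\ d(x,z)\le r\}.$$
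Call the minimum $e(x,r)$. Then $e(x,r)/r\to0$ as $r\to\infty$, uniformly in $f,P,x$. Otherwise a sequence of counterexamples contradicts Theorem 3, applied to the cones with scales $r_k$ and basepoints $x_k$ and $f_kx_k$.

Next, for all $r$ beyond a bound depending only on $K$ and $S$,
$$P'(x,r)=P'(x',2r)\quad\text{whenever }d(x,x')\le r.$$
Otherwise, in the same kind of limit, an open subset of a twist flat embeds in two twist flats with different pants decompositions. By (4.1), their intersection lies in a hyperplane. This contradicts invariance of domain.

Choose $r_0$ beyond this bound and so large that $e(x,r_0)\le r_0$ always holds. For $x,x'\in Q(P)$ and large $j$,
$$P'(x,r_0)=P'(x,2^jr_0)=P'(x',2^{j+1}r_0)=P'(x',r_0).$$
So a single $P'$ works for all $x$. ∎

*Proof of Theorem 2.* Use the cone with a constant basepoint $o$ and scales $\lambda_k=k$. For a curve $\alpha$, let $A_\alpha$ be the set of points represented by $(T_\alpha^{\lfloor tk\rfloor}o)_k$ for $t\in\mathbb R$. Changing $o$ does not change this set. So by (M5), for every $P\ni\alpha$ it is the $\alpha$-axis through the basepoint in the twist flat of $P$. By (M5) and (4.1), $\tau_\beta$ is nonconstant on $A_\alpha$ exactly when $\beta=\alpha$. Thus $A_\alpha$ determines $\alpha$.

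The map induced by $f$ on the cone fixes the basepoint. By Lemmas 6.1 and 5.1, it sends the twist flat of $P$ into that of $P'$ by a bilipschitz product map. It therefore maps each $A_\alpha$ with $\alpha\in P$ onto some $A_{\alpha'}$ with $\alpha'\in P'$. Define $f_*\alpha=\alpha'$. This is independent of $P$, and $f_*P=P'$, so $f_*$ preserves disjointness.

The assignment $f\mapsto f_*$ respects composition and is unchanged by bounded perturbations of $f$. It gives the usual action for mapping classes. Using a quasi-inverse, we see that $f_*$ is an automorphism of $\mathcal C(S)$.

For the distance bound, replace $f$ by $h^{-1}f$, so that $f_*$ is the identity. After conjugating $f$ by a mapping class, we may assume that $x$ lies in a fixed finite set of orbit representatives. Fix pants decompositions $P_1,P_2$ with no common curve. By Lemma 6.1, $fx$ lies within a distance $R'(K,S)$ of both $Q(P_1)$ and $Q(P_2)$.

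The map $\tau_{P_1}$ is bounded on the $R'$-neighbourhood of $Q(P_2)$, by (M1). It is a quasi-isometry on the $R'$-neighbourhood of $Q(P_1)$, by (M5). So the intersection of these neighbourhoods is bounded. This bounds $d(fx,x)$ in terms of $K$ and $S$. ∎

*Proof of Theorem 1.* Let $\phi:\Gamma\to X$ be a quasi-isometry with quasi-inverse $\psi$. The maps $f_\gamma(x)=\phi(\gamma\psi(x))$ are $K$-quasi-isometries for a single $K$. Moreover, $f_\gamma f_{\gamma'}$ is at bounded distance from $f_{\gamma\gamma'}$. So $\gamma\mapsto(f_\gamma)_*$ is a homomorphism $\Gamma\to\mathrm{Aut}\,\mathcal C(S)$.

Let $G$ be a torsion-free finite-index subgroup of $\mathrm{Mod}(S)$. By (I), it embeds in $\mathrm{Aut}\,\mathcal C(S)$ with finite index. This includes the twice-punctured torus and the closed surface of genus two. The preimage $\Gamma'$ of $G$ has finite index in $\Gamma$, and we obtain a homomorphism $\sigma:\Gamma'\to G$.

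Put $o=\phi(1)$. By Theorem 2, $d(\sigma(\gamma)o,\phi(\gamma))$ is bounded independently of $\gamma\in\Gamma'$. Hence $\phi(\ker\sigma)$ is bounded, so $\ker\sigma$ is finite. Also $\sigma(\Gamma')o$ is coarsely dense in $X$. Since $\mathrm{Mod}(S)$ acts properly on $X$, the subgroup $\sigma(\Gamma')$ has finite index. ∎

**Remark.** The differentiation argument in Lemma 5.2 applies to any bilipschitz copy of $\mathbb R^N$ in a cone, and produces $N$ pairwise disjoint labels. Hence $N\le n$. Together with (M5), this recovers the theorem of [BM, Ha] that the geometric rank of $\mathrm{Mod}(S)$ is $3g-3+m$.
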